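\documentclass[11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,mathrsfs,bm}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{defn}[theo]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pa}{\partial}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\vel}{\bm{v}}
\newcommand{\bz}{\bm{z}}
\newcommand{\bJ}{\bm{J}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rhob}{\overline{\rho}}
\newcommand{\io}{\int_\Omega}
\newcommand{\ini}{{\mathrm{in}}}
\newcommand{\sK}{\mathscr{K}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}

\title[Long-time analysis of a phase-field model]{Existence and long-time analysis for a degenerate phase-field model for organic solar cells}
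\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the system of Navier--Stokes, degenerate multispecies Cahn--Hilliard, and Allen--Cahn equations proposed by Pietschmann, Tretmans, and Zamponi for the drying of an organic solar cell. In three dimensions, for merely continuous mobility matrices and finite-energy data that may vanish on large sets, we construct global weak solutions whose fluxes are identified pointwise. We then prove that every such weak solution is uniformly separated from the pure phases after a finite time. If the interaction energy is analytic and the domain has no axis of symmetry, the solution converges uniformly to a single equilibrium at an algebraic rate. The long-time results appear to be new even for the binary Cahn--Hilliard equation with degenerate mobility and logarithmic potential.
\end{abstract}

\maketitle
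\tableofcontents

\section{Introduction}

The active layer of an organic solar cell is made by drying a liquid film in which an electron donor and an electron acceptor are dissolved. The two materials demix while the solvent evaporates, and the pattern that remains governs the efficiency of the device~\cite{RH}. It is therefore natural to ask of a model for this process not only whether it has solutions, but also whether they settle down to a definite morphology.

Pietschmann, Tretmans, and Zamponi~\cite{PTZ} recently derived a model that couples a flow of Abels--Garcke--Gr\"un type~\cite{AGG} to a multispecies Cahn--Hilliard system with degenerate mobility and to an Allen--Cahn equation for the vapor fraction $\Phi$. Their main result \cite[Thm.~3.7]{PTZ} gives weak solutions on bounded time intervals, for $C^1$ mobilities and a.e.\ positive initial volume fractions. The fluxes are defined by a variational identity, and the bounds $0\le\Phi\le1$ are assumed after a sketch of proof. In this work, we strengthen that theorem and determine the behavior for large times. We show that
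\begin{itemize}
\item global weak solutions exist for continuous mobilities and nonnegative data; they satisfy $0\le\Phi\le1$ and a pointwise flux law, and the volume fractions lie in $L^3(0,T;W^{2,3})$ rather than only in $L^2(0,T;H^2)$ (Thm.~\ref{thm.ex}),
\item in every weak solution, all volume fractions are bounded below by a positive constant after a finite time, so that the degeneracy disappears (Thm.~\ref{thm.sep}),
\item if the interaction energy is analytic and the domain has no axis of symmetry, every weak solution converges to a single equilibrium, uniformly and at an algebraic rate (Thm.~\ref{thm.conv}).
\end{itemize}
No smallness or convexity is required of the data, the energy, or the domain.

The long-time behavior has been investigated in detail for nondegenerate mobilities. For the binary Cahn--Hilliard equation with logarithmic potential and constant mobility, eventual separation and convergence are due to Abels and Wilke~\cite{AW}. These results are extended to two-phase flows in~\cite{AGGio} and to multi-phase flows in~\cite{AGP}. Variable positive mobilities are treated in~\cite{CGGG} in two dimensions. In three dimensions, Grasselli and Poiatti~\cite{GP} prove that weak solutions converge in $H^1$, also in the presence of a flow. They obtain separation at those large times at which the dissipation is below a given level. All these works rely on an $L^2$ bound for the gradient of the chemical potential.

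That bound is lost when the mobility degenerates. Weak solutions are constructed by Elliott and Garcke~\cite{EG} for the binary equation, in~\cite{ADG} for two-phase flows, and in~\cite{EMP,HJT} for cross-diffusion systems; see~\cite{CGR,CGGGR} for recent existence results. For the system of~\cite{EMP}, energy minimizers and the large-time behavior in a stable parameter regime are studied in~\cite{CEMP}. For general data, \cite{CGR} lists the long-time dynamics as an open problem, even for the binary equation without flow. To our knowledge, Thms.~\ref{thm.sep} and~\ref{thm.conv} are the first results of this kind for that equation (see Remark~\ref{rem.cases}).

The proofs rest on three steps. First, the dissipation controls the volume fractions in $W^{2,3}$. This sharpens the $H^2$ bounds of \cite[Lemma~3.3]{PTZ} and~\cite{EMP,HJT,CGGGR}, and is a multispecies relative of the thin-film inequalities of Bernis~\cite{Ber} and Gr\"un~\cite{Gru}. Second, a state that does not dissipate cannot touch the boundary of the Gibbs simplex. Hence separation holds at all times of small dissipation, and the splitting into good and bad times of~\cite{GP} becomes available. Third, we compare the solution with its own value at an earlier time by a relative energy. This shows that the dissipation is almost nonincreasing on average, in analogy with gradient flows of convex functionals. A dyadic iteration then carries separation to \emph{all} large times, without any theory of strong solutions.

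The paper is organized as follows. Section~\ref{sec.model} recalls the model. Section~\ref{sec.ana} contains the a priori estimates, the weak formulation, and the three theorems with their proofs. The approximate problem is solved in Appendix~\ref{app.A}, and two auxiliary results are proved in Appendix~\ref{app.B}.

\section{The model}\label{sec.model}

\subsection{Notation}
Let $\Omega\subset\R^3$ be a bounded connected open set of class $C^{1,1}$ with outer normal $\nu$, and let $Q_T=\Omega\times(0,T)$. We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$ and omit the differentials in integrals. The spaces $L^2_\sigma$, $H^1_\sigma$, $W^{1,5}_\sigma$ consist of divergence-free fields tangent to $\pa\Omega$. The spaces $W^{2,p}_\nu$, $H^2_\nu$ consist of functions with $\pa_\nu f=0$. We use freely the $L^p$ theory of the Neumann problem \cite[Ch.~2]{Gri}, in particular $\|D^2f\|_p\le C\|\Delta f\|_p$ on $W^{2,p}_\nu$, and the compact embeddings $H^2\subset W^{1,4}\subset C(\overline\Omega)$.

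For $n\ge2$ species, let
$$\sS=\Big\{y\in[0,1]^n:\sum_iy_i=1\Big\},\qquad \sK=\sS\times[0,1],\qquad \mathbb H=\Big\{\xi\in\R^n:\sum_i\xi_i=0\Big\}.$$
Let $P$ be the orthogonal projection of $\R^n$ onto $\mathbb H$. For a matrix $\gamma$ and $\xi,\xi'\in(\R^3)^n$, we put $\gamma\xi:\xi'=\sum_{i,j}\gamma_{ij}\xi_j\cdot\xi_i'$.

\subsection{Governing equations}
The unknowns are the velocity $\vel$ and the state $u=(\phi,\Phi)$, with values in $\sK$, formed by the volume fractions and the vapor fraction. They solve
\begin{gather}
\pa_t(\rho\vel)+\Div\big(\vel\otimes(\rho\vel+\bm j)-2\eta(\phi)D\vel+\mathbb T\big)+\nabla p=0,\qquad\Div\vel=0,\label{eq.v}\\
\pa_t\phi_i+\vel\cdot\nabla\phi_i+\Div\bJ_i=0,\qquad\bJ_i=-\sum_j\gamma_{ij}(u)\nabla\mu_j,\label{eq.phi}\\
\pa_t\Phi+\vel\cdot\nabla\Phi=-\gamma_v(\phi)w.\label{eq.Phi}
\end{gather}
Here $D\vel$ is the symmetric gradient, $\rho=\sum_i\rhob_i\phi_i$, $\bm j=\sum_i\rhob_i\bJ_i$, and
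\begin{gather*}
\mathbb T=\sum_i\beta_i\nabla\phi_i\otimes\nabla\phi_i+\beta_v\nabla\Phi\otimes\nabla\Phi,\qquad\ell_i(y)=\frac{1+\log y}{N_i},\\
\mu_i=\ell_i(\phi_i)+\pa_ih(u)-\beta_i\Delta\phi_i,\qquad w=\pa_\Phi h(u)-\beta_v\Delta\Phi .
\end{gather*}
We write $B=\operatorname{diag}(\beta_i)$, $\ell(\phi)=(\ell_i(\phi_i))_i$, and $\pa_\phi h=(\pa_ih)_i$. The velocity satisfies the free-slip condition, $\pa_\nu u=0$ and $\bJ_i\cdot\nu=0$ on $\pa\Omega$, and $(\vel,u)(0)=(\vel^\ini,u^\ini)$.

\subsection{Free energy}
The convex part of the mixing energy, the free energy, and the total energy are
\begin{gather*}
F_0(\phi)=\sum_i\io\Big(\frac{\beta_i}2|\nabla\phi_i|^2+\frac{\phi_i\log\phi_i}{N_i}\Big),\qquad F(u)=F_0(\phi)+\io\Big(h(u)+\frac{\beta_v}2|\nabla\Phi|^2\Big),\\
E(\vel,u)=F(u)+\frac12\io\rho|\vel|^2,\qquad E^\ini=E(\vel^\ini,u^\ini).
\end{gather*}
In~\cite{PTZ}, the interaction energy is
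\begin{equation}\label{h.PTZ}
h(u)=(1-\omega(\Phi))\sum_{i,j}\chi_{ij}\phi_i\phi_j-\omega(\Phi)\sum_i\frac{\phi_i}{N_i}\log\phi_i^{\rm sat},
\end{equation}
where $\omega\in C^2(\R)$ increases from $0$ to $1$ on $[0,1]$ and is constant outside.

\section{Analysis}\label{sec.ana}

\subsection{Preliminary considerations}

\paragraph{\bf Assumptions.}
\begin{enumerate}
\item[(A1)] The constants $\beta_i,\beta_v,N_i,\rhob_i$ are positive. On $\sS$, $\eta$ is positive and continuous, and $\gamma_v$ is positive and Lipschitz.
\item[(A2)] $h\in C^2(\R^{n+1})$ and $\pa_\Phi h(y,0)\le0\le\pa_\Phi h(y,1)$ for $y\in\sS$. We fix $L\ge1$ with $|D^2h|\le L$ on $\sK$.
\item[(A3)] The matrix $\gamma$ is continuous on $\sK$ and symmetric, its rows sum to zero, and there is $c_\gamma>0$ with
$$\xi\cdot\gamma(y,z)\xi\ge c_\gamma\sum_{i<j}y_iy_j(\xi_i-\xi_j)^2\qquad\text{for }(y,z)\in\sK,\ \xi\in\R^n.$$
\item[(A4)] $\vel^\ini\in L^2_\sigma$, $u^\ini\in H^1(\Omega;\sK)$, and $\io\phi_i^\ini>0$ for all $i$.
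\end{enumerate}
These hold throughout. Only for the existence theorem do we also need
\begin{enumerate}
\item[(A5)] $|\gamma_{ij}(y,z)|\le Cy_j^\sigma$ on $\sK$ for some $\sigma>1/2$.
\end{enumerate}
Unless stated otherwise, constants $C,c>0$ depend only on $\Omega$, the coefficients, and the initial data.

\begin{rem}
The function \eqref{h.PTZ} satisfies (A2). The slow-mode form in the lower bound of~\cite{PTZ} equals $(\sum_kD_ky_k)^{-1}\sum_{i<j}D_iD_jy_iy_j(\xi_i-\xi_j)^2$, so that bound is the one in (A3). The mobilities of~\cite{PTZ} are $C^1$ on $\sK$, and $\gamma_{ij}$ vanishes for $y_j=0$, so (A5) holds with $\sigma=1$. One of our hypotheses is stronger: in~\cite{PTZ} the viscosity need only be measurable, while we use its continuity to pass to the limit in $\eta(\phi)$.
\end{rem}

\paragraph{\bf Admissible states.}
For continuous $\phi$, the sets $\Omega_{ij}=\{x\in\Omega:\phi_i\phi_j>0\}$ are open. As in the theory of thin films~\cite{BF}, we differentiate the chemical potentials only on positivity sets.

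\begin{defn}
A state $u=(\phi,\Phi)\in W^{2,3}_\nu\times H^2_\nu$ with values in $\sK$ is \emph{admissible} if $\mu_i-\mu_j\in H^1_{\rm loc}(\Omega_{ij})$ for all $i,j$ and
$$d(u):=\io\gamma(u)\Xi:\Xi<\infty,\qquad\text{where}\quad\Xi_i:=\sum_j\phi_j1_{\Omega_{ij}}\nabla(\mu_i-\mu_j).$$
Its fluxes are $\bJ_i=-\sum_j\gamma_{ij}(u)\Xi_j$. We also put $\hat d(u)=d(u)+\io\gamma_v(\phi)w^2$.
\end{defn}

On $\Omega_{ij}$ we have $\Xi_i-\Xi_j=\nabla(\mu_i-\mu_j)$. Hence (A3) gives
\begin{equation}\label{Y}
\|\bJ\|_2^2+\|Y\|_2^2\le Cd(u),\qquad Y_{ij}:=\sqrt{\phi_i\phi_j}\,1_{\Omega_{ij}}\nabla(\mu_i-\mu_j).
\end{equation}
If all $\phi_i\ge\delta>0$, then $P\mu\in H^1(\Omega)$, and
\begin{equation}\label{nondeg}
\bJ=-\gamma\nabla P\mu,\qquad d(u)=\io\gamma\nabla P\mu:\nabla P\mu\ge c_\gamma\delta^2\|\nabla P\mu\|_2^2 .
\end{equation}
We denote by $\sA$ the set of admissible states with $\io\phi=\io\phi^\ini$ and $F(u)\le E^\ini$. The set of \emph{equilibria} is
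$$\sE=\Big\{u\in\sA:\ \min_{\overline\Omega}\phi_i>0\text{ for all }i,\ \ P\mu\text{ is constant},\ \ w=0\Big\}.$$

The volume constraint enters through an elementary identity. Put $q_{ik}=\beta_i\Delta\phi_i-\beta_k\Delta\phi_k$. If $\sum_{i\in S}\Delta\phi_i=0$ for a set $S$ of indices, then for all real numbers $\theta_i$,
\begin{equation}\label{cov}
\sum_{i\in S}\theta_i\Delta\phi_i=\frac1{2b}\sum_{i,k\in S}\frac{(\theta_i-\theta_k)\,q_{ik}}{\beta_i\beta_k},\qquad b=\sum_{k\in S}\frac1{\beta_k}.
\end{equation}
In particular, each $\Delta\phi_i$ is a fixed linear combination of the $q_{ik}$.

\subsection{A priori estimates}
The results of this subsection concern a single state and involve no time dependence.

\begin{lemma}\label{lem.W23}
Let $\phi\in W^{2,3}_\nu(\Omega;\sS)$, $g\in H^1(\Omega;\R^n)$, and $\mu=\ell(\phi)+g-B\Delta\phi$. Suppose that $\mu_i-\mu_j\in H^1_{\rm loc}(\Omega_{ij})$ for all $i,j$, and that $Y$, defined as in \eqref{Y}, lies in $L^2(\Omega)$. Then
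$$\|\phi\|_{W^{2,3}}^3+\|\nabla\sqrt\phi\|_6^6\le C\big(1+\|\nabla\phi\|_2^2+\|\nabla g\|_2^2+\|Y\|_2^2\big),$$
where $\sqrt\phi=(\sqrt{\phi_i})_i$. In particular,
\begin{equation}\label{W23}
\|\phi\|_{W^{2,3}}^3+\|\nabla\sqrt\phi\|_6^6+\|\phi\|_{W^{1,6}}^6\le C(1+d(u))\qquad\text{for }u\in\sA.
\end{equation}
\end{lemma}

\begin{proof}
Fix $j$ and use \eqref{cov} with $\theta_i=|q_{ij}|q_{ij}$. Since $q_{ik}=q_{ij}-q_{kj}$, all terms on the right are nonnegative. Those with $k=j$ give
$$\sum_i|q_{ij}|q_{ij}\Delta\phi_i\ge c\sum_i|q_{ij}|^3\ge c|\Delta\phi|^3.$$
We multiply by $\phi_j$ and sum over $j$. By antisymmetry, $\sum_{i,j}|q_{ij}|q_{ij}\nabla\phi_i\cdot\nabla\phi_j=0$. Therefore
\begin{equation}\label{W23.1}
c\|\Delta\phi\|_3^3\le\sum_{i\ne j}\io|q_{ij}|q_{ij}\Div(\phi_j\nabla\phi_i).
\end{equation}

Fix $i\ne j$, and write $q=q_{ij}$, $X=\phi_j\nabla\phi_i$, $\pi=\phi_i\phi_j$. Both $X$ and $\Div X$ vanish a.e.\ outside $\Omega_{ij}$. On $\Omega_{ij}$ we have $q\in H^1_{\rm loc}$ and
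\begin{equation}\label{gradq}
\nabla q=\frac{\nabla\phi_i}{N_i\phi_i}-\frac{\nabla\phi_j}{N_j\phi_j}+\nabla(g_i-g_j)-\frac{Y_{ij}}{\sqrt\pi}.
\end{equation}
Let $\chi$ be smooth with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$. Then $\chi(\pi/\eps)|q|q\in W^{1,6/5}(\Omega)$. Since $X\in W^{1,3}$ and $X\cdot\nu=0$, we may integrate this function by parts against $\Div X$. The term in which $\chi$ is differentiated is at most
$$C\int_{\{0<\pi<2\eps\}}q^2\,\frac{|X||\nabla\pi|}\pi\le C\int_{\{0<\pi<2\eps\}}q^2|\nabla\sqrt\phi|^2 .$$
It tends to $0$ with $\eps$, because $q\in L^3$ and $\nabla\sqrt\phi\in L^6$ by Lemma~\ref{lem.sqrt}. By \eqref{gradq}, $|q|X\cdot\nabla q$ is integrable on $\Omega_{ij}$. Hence
$$\io|q|q\Div X=-2\int_{\Omega_{ij}}|q|\,X\cdot\nabla q .$$
The first term in \eqref{gradq} contributes with a favorable sign, so
$$-X\cdot\nabla q\le C|\nabla\sqrt{\phi_i}|\,\big(|\nabla\phi|+|\nabla g|+|Y|\big).$$
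With \eqref{W23.1} and H\"older's inequality we obtain
$$\|\Delta\phi\|_3^3\le C\|\Delta\phi\|_3\|\nabla\sqrt\phi\|_6\big(\|\nabla\phi\|_2+\|\nabla g\|_2+\|Y\|_2\big).$$
Since $\|\nabla\sqrt\phi\|_6^2\le C\|\Delta\phi\|_3$ by Lemma~\ref{lem.sqrt}, the first claim follows. For \eqref{W23}, take $g=\pa_\phi h(u)$ and note that $\sA$ is bounded in $H^1$.
\end{proof}

A vanishing dissipation says only that $\mu_i-\mu_j$ is constant on each component of $\Omega_{ij}$. There could be infinitely many components, with unrelated constants. The next lemma excludes this.

\begin{lemma}\label{lem.vac}
If $u\in\sA$ and $d(u)=0$, then $P\mu$ is constant and $\min_{\overline\Omega}\phi_i>0$ for all $i$.
\end{lemma}

\begin{proof}
Among the sets $\{i:\phi_i(x)>0\}$, $x\in\Omega$, choose one of maximal cardinality and call it $S$. Let $U$ be a connected component of the open set $\{x\in\Omega:\phi_i(x)>0\text{ for all }i\in S\}$. By maximality, $\phi_k=0$ in $U$ for $k\notin S$. For $i,k\in S$, the function $\mu_i-\mu_k$ is constant in $U$, whence
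\begin{equation}\label{vac.1}
q_{ik}-\ell_i(\phi_i)+\ell_k(\phi_k)\in L^\infty(U).
\end{equation}

Suppose that $\pa U\cap\Omega\ne\emptyset$. For $x$ in this set, $I(x)=\{i\in S:\phi_i(x)=0\}$ is nonempty. It differs from $S$, because $\sum_{i\in S}\phi_i=1$ on $\overline U$. Choose $x_0\in\pa U\cap\Omega$ such that $I=I(x_0)$ has minimal cardinality. In a small ball $\mathcal B\subset\Omega$ centered at $x_0$, the $\phi_k$ with $k\in S\setminus I$ are bounded away from zero. By minimality, $I(x)=I$ on $\pa U\cap\mathcal B$. Thus $z=\sum_{i\in I}\phi_i$ is positive in $U$ and vanishes on $\pa U\cap\mathcal B$.

Take for $\theta$ in \eqref{cov} the indicator of $I$. Since $\ell_i(\phi_i(x))\to-\infty$ as $x\to x_0$ for $i\in I$, \eqref{vac.1} gives, after shrinking $\mathcal B$,
$$\Delta z=\frac1b\sum_{i\in I}\sum_{k\in S\setminus I}\frac{q_{ik}}{\beta_i\beta_k}\le0\qquad\text{a.e.\ in }U\cap\mathcal B .$$
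The function $\tilde z=z1_U$ is continuous in $\mathcal B$. It belongs to $H^1(\mathcal B)$, being the limit of $(z-\eps)_+1_U$. For $0\le\zeta\in C_c^\infty(\mathcal B)$, we multiply $-\Delta z$ by $\zeta\min\{\tilde z/\eps,1\}$ and find
$$0\le\int_{\mathcal B}\min\{\tilde z/\eps,1\}\nabla\tilde z\cdot\nabla\zeta+\int_{\{0<z<\eps\}}\zeta\,\frac{|\nabla z|^2}z .$$
The last integral tends to $0$ with $\eps$, by Lemma~\ref{lem.sqrt}. So $\tilde z$ is superharmonic in $\mathcal B$. It is nonnegative and vanishes at the center, hence $\tilde z=0$ in $\mathcal B$. This contradicts $x_0\in\pa U$.

Consequently $U=\Omega$. As all masses are positive, $S=\{1,\dots,n\}$. Thus all $\phi_i$ are positive in $\Omega$, and $P\mu$ is constant. Lemma~\ref{lem.ell}, with $g=P\mu-\pa_\phi h(u)+L\phi$, gives positivity on $\overline\Omega$.
\end{proof}

\begin{prop}\label{prop.comp}
Every sequence $u^k\in\sA$ with $\hat d(u^k)\to0$ has a subsequence that converges in $H^2$ to an element of $\sE$. Moreover, there is $\delta>0$ such that
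\begin{equation}\label{delta}
\phi_{*,i}\ge3\delta\quad\text{and}\quad\|\nabla\Phi_*\|_\infty\le C\qquad\text{for all }(\phi_*,\Phi_*)\in\sE\text{ and all }i .
\end{equation}
\end{prop}

\begin{proof}
By \eqref{W23} and $w^k\to0$ in $L^2$, a subsequence converges to some $u$ weakly in $W^{2,3}\times H^2$, hence uniformly and in $H^1$. Then $\Delta\Phi^k\to\Delta\Phi$ in $L^2$ and $w=0$. On relatively compact open subsets of $\Omega_{ij}$, the functions $\mu_i^k-\mu_j^k$ converge weakly in $L^2$ to $\mu_i-\mu_j$, and their gradients tend to zero by \eqref{Y}. So $u\in\sA$ and $d(u)=0$, and $u\in\sE$ by Lemma~\ref{lem.vac}.

For large $k$ the $\phi_i^k$ are therefore uniformly positive. By \eqref{nondeg}, $P\mu^k$ is bounded in $H^1$ and converges strongly in $L^2$. The same convergence follows for $q^k_{ij}$ and, by \eqref{cov}, for $\Delta\phi^k$.

In particular, $\sE$ is compact in $C(\overline\Omega)$, which gives the first bound in \eqref{delta}. The second one holds because $\Delta\Phi_*=\pa_\Phi h(u_*)/\beta_v$ is bounded.
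\end{proof}

\subsection{Weak formulation of the system}
We write $d(t)=d(u(t))$, and similarly for other functionals. The total dissipation is $\cD=\hat d+\io2\eta(\phi)|D\vel|^2$.

\begin{defn}[Weak solution]\label{def.weak}
A pair
$$\vel\in C_{\rm weak}([0,\infty);L^2_\sigma)\cap L^2_{\rm loc}([0,\infty);H^1_\sigma),\qquad u\in C_{\rm weak}([0,\infty);H^1(\Omega;\sK))$$
is a \emph{weak solution} if $(\vel,u)(0)=(\vel^\ini,u^\ini)$, the state $u(t)$ is admissible for a.e.\ $t$, $\hat d\in L^1_{\rm loc}([0,\infty))$, and the following hold.
\begin{enumerate}
\item \emph{Momentum equation.} For all $s<t$ and $\bz\in W^{1,5}_\sigma$,
$$\io\rho\vel\cdot\bz\,\Big|_s^t=\int_s^t\!\!\io\big(\vel\otimes(\rho\vel+\bm j)-2\eta(\phi)D\vel+\mathbb T\big):\nabla\bz .$$
\item \emph{Equations for the volume fractions.} For all $s<t$, all $i$, and $\zeta\in H^1(\Omega)$,
\begin{equation}\label{weak.phi}
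\io\phi_i\zeta\,\Big|_s^t=\int_s^t\!\!\io(\bJ_i+\phi_i\vel)\cdot\nabla\zeta .
\end{equation}
\item \emph{Equation for the vapor fraction.} $\pa_t\Phi\in L^{5/3}(Q_T)$ for all $T$, and \eqref{eq.Phi} holds a.e.
\item \emph{Energy inequalities.} For $s=0$ and for a.e.\ $s>0$, and for all $t>s$,
\begin{align}
E(t)+\int_s^t\cD&\le E(s),\label{en}\\
F_0(t)+\int_s^td&\le F_0(s)+\sum_i\int_s^t\!\!\io\big(\beta_i\Delta\phi_i\,\vel\cdot\nabla\phi_i-\bJ_i\cdot\nabla\pa_ih(u)\big).\label{en0}
\end{align}
\end{enumerate}
\end{defn}

Inequality \eqref{en0} is the energy balance of \eqref{eq.phi} alone; a similar splitting is used in~\cite{GP}. By \eqref{weak.phi} and \eqref{en}, $u(t)\in\sA$ for a.e.\ $t$. Together with Korn's second inequality and the embedding $L^\infty(L^2)\cap L^2(H^1)\subset L^{10/3}$, this gives
\begin{equation}\label{basic}
\sup_{t\ge0}\Big(\|\vel(t)\|_2+\|u(t)\|_{H^1}+\|\vel\|_{L^{10/3}(\Omega\times(t,t+1))}\Big)+\int_0^\infty\cD\le C .
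\end{equation}

\begin{rem}
Under the hypotheses of~\cite{PTZ}, these are also weak solutions in the sense of \cite[Def.~3.5]{PTZ}. The required regularity follows from \eqref{W23}, \eqref{basic}, and the equations. The initial data are attained strongly by \eqref{en} and weak continuity. The Legendre transform used there for the dissipation equals $\gamma\Xi:\Xi$.

For the variational flux identity, set $\mu_i=0$ on $\{\phi_i=0\}$. The hypotheses of~\cite{PTZ} give $|\gamma_{li}|\le C\phi_i$ and $|\nabla\gamma_{li}(u)|\le C\phi_i^{\epsilon_0}(|\nabla\sqrt\phi|+|\nabla\Phi|)$ for some $\epsilon_0>0$. We multiply $\gamma_{li}\phi_j(\mu_i-\mu_j)$ by the cutoff $\chi(\pi/\eps)$ from Lemma~\ref{lem.W23} and differentiate. The term with $\chi'$ is at most $C|\mu_i-\mu_j||\nabla\pi|1_{\{0<\pi<2\eps\}}$, which tends to $0$ in $L^1$. Thus
$$\nabla\big(\gamma_{li}\phi_j(\mu_i-\mu_j)\big)=\gamma_{li}\phi_j1_{\Omega_{ij}}\nabla(\mu_i-\mu_j)+(\mu_i-\mu_j)\nabla(\gamma_{li}\phi_j).$$
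Summing over $i,j$ yields $\bJ_l=\sum_i\big(\mu_i\nabla\gamma_{li}-\nabla(\gamma_{li}\mu_i)\big)$, which is that identity.
\end{rem}

\subsection{Existence of weak solutions}
This subsection is devoted to the following result.

\begin{theo}[Global existence]\label{thm.ex}
Under {\rm(A1)--(A5)}, there is a weak solution in the sense of Def.~\ref{def.weak}. For every $T>0$, it satisfies
$$\phi_i\in L^3(0,T;W^{2,3}(\Omega)),\qquad\sqrt{\phi_i}\in L^6(0,T;W^{1,6}(\Omega)),\qquad\Phi\in L^2(0,T;H^2(\Omega)).$$
\end{theo}

We discretize in time and use a Galerkin method for the velocity and the chemical potentials. The volume fractions are recovered from the latter, in the spirit of the entropy variables of~\cite{Jue}. They are then strictly positive, and the mobility need not be regularized.

\medskip
\paragraph{\bf Approximate problem.}
Let $V_m\subset W^{1,5}_\sigma$ and $W_m\subset W^{1,5}(\Omega)$ be increasing sequences of finite-dimensional spaces with dense unions. We choose them so that $\bz\cdot\bz'\in W_m$ for all $\bz,\bz'\in V_m$. Let $\tau=1/m$.

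Given $(\vel^-,u^-)\in L^2_\sigma\times H^1(\Omega;\sK)$, we seek $\vel\in V_m$, $\mu\in W_m^n$, and $u\in W^{2,3}_\nu\times H^2_\nu$ with values in $\sK$. We use the abbreviations
\begin{gather*}
g=\pa_\phi h(u^-)+L(\phi-\phi^-),\qquad g_v=\pa_\Phi h(u^-)+L(\Phi-\Phi^-),\\
\bm r=\sum_ig_i\nabla\phi_i+g_v\nabla\Phi,\qquad w=g_v-\beta_v\Delta\Phi,\qquad\bJ=-\gamma(u)\nabla\mu .
\end{gather*}
The equations are, for all $\zeta\in W_m^n$ and $\bz\in V_m$,
\begin{gather}
\mu=P\big(\ell(\phi)+g-B\Delta\phi\big),\qquad\frac{\Phi-\Phi^-}\tau+\vel\cdot\nabla\Phi=-\gamma_v(\phi)w,\label{S1}\\
\io\Big(\frac{\phi-\phi^-}\tau+\tau\mu\Big)\cdot\zeta=\sum_i\io(\bJ_i+\phi_i\vel)\cdot\nabla\zeta_i,\label{S2}\\
\io\Big(\frac{\rho\vel-\rho^-\vel^-}\tau+\frac\tau2(\rhob\cdot\mu)\vel-\bm r\Big)\cdot\bz=\io\big(\vel\otimes(\rho\vel+\bm j)-2\eta(\phi)D\vel+\mathbb T\big):\nabla\bz .\label{S3}
\end{gather}

\begin{prop}\label{prop.app}
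Problem \eqref{S1}--\eqref{S3} has a solution with $\min_{\overline\Omega}\phi_i>0$. With $d_m=\io\gamma(u)\nabla\mu:\nabla\mu$ and $G(u)=F_0(\phi)+\io h(u)$, it satisfies
\begin{gather}
E(\vel,u)+\tau d_m+\tau\io\big(2\eta|D\vel|^2+\gamma_vw^2+\tau|\mu|^2\big)\le E(\vel^-,u^-),\label{E1}\\
G(u)+\tau d_m\le G(u^-)+\tau\io\Big(\sum_i\beta_i\Delta\phi_i\,\vel\cdot\nabla\phi_i-\gamma_vwg_v-\vel\cdot\bm r\Big).\label{E2}
\end{gather}
\end{prop}

The proof is given in Appendix~\ref{app.A}. We iterate from $(\vel^\ini,u^\ini)$. A superscript $m$ marks the functions of time that equal the $k$-th iterate on $((k-1)\tau,k\tau]$, with the initial data at $t=0$.

\medskip
\paragraph{\bf Estimates uniform in $m$.}
Fix $T>0$. By \eqref{E1} and Korn's second inequality, $\vel^m$ is bounded in $L^\infty(0,T;L^2)\cap L^2(0,T;H^1)$, hence in $L^{10/3}(Q_T)$. Moreover, $u^m$ and $g^m$ are bounded in $L^\infty(0,T;H^1)$, and $\bJ^m$, $Y^m$, $w^m$, $\sqrt\tau\mu^m$ are bounded in $L^2(Q_T)$. Thus $\Phi^m$ is bounded in $L^2(0,T;H^2)$. Since $0\le\Phi^m\le1$, the Gagliardo--Nirenberg inequality bounds $\nabla\Phi^m$ in $L^4(Q_T)$. Lemma~\ref{lem.W23} bounds $\phi^m$ in $L^3(0,T;W^{2,3})$ and $\nabla\phi^m$ in $L^6(Q_T)$.

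The tensor on the right of \eqref{S3} is therefore bounded in $L^{5/4}(Q_T)$. For fixed $\zeta\in\bigcup_kW_k^n$ and $\bz\in\bigcup_kV_k$, and for large $m$, the equations give
$$\Big|\io\phi^m\cdot\zeta\,\Big|_s^t\Big|+\|\Phi^m(t)-\Phi^m(s)\|_1+\Big|\io\rho^m\vel^m\cdot\bz\,\Big|_s^t\Big|\le C_{\zeta,\bz,T}\,(|t-s|+\tau)^{1/5}.$$

\medskip
\paragraph{\bf Passing to the limit $m\to\infty$.}
Let $\Pi$ be the orthogonal projection onto $L^2_\sigma$. By the Arzel\`a--Ascoli theorem, along a subsequence and locally uniformly in time, $u^m\to u$ in $L^2(\Omega)$ and $\Pi(\rho^m\vel^m)\to\bm m$ in $(H^1_\sigma)'$. The limits are continuous in time in these spaces.

By the Lax--Milgram lemma, $\Pi(\rho(t)\vel(t))=\bm m(t)$ determines a unique $\vel(t)\in L^2_\sigma$. Every weak accumulation point of $\vel^m(t)$ solves this equation. So $\vel^m(t)\rightharpoonup\vel(t)$ in $L^2$ for every $t$, and in the same way $\vel$ is weakly continuous. Pairing $\Pi(\rho^m\vel^m)$ with $\vel^m\rightharpoonup\vel$ in $L^2(0,T;H^1_\sigma)$ gives $\int_{Q_T}\rho^m|\vel^m|^2\to\int_{Q_T}\rho|\vel|^2$. Hence $\vel^m\to\vel$ in $L^2(Q_T)$.

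By interpolation, $u^m\to u$ in $L^2(0,T;H^1)$. The functions $\vel^m$, $\nabla\Phi^m$, $\nabla\phi^m$ then converge strongly in $L^p(Q_T)$ for $p<10/3$, $p<4$, $p<6$, respectively. Furthermore, $(g^m,g^m_v)\to Dh(u)$ boundedly and in measure, so $\bm r^m\to\nabla[h(u)]$ in $L^2(Q_T)$. This gradient is orthogonal to $L^2_\sigma$. Finally, $\tau\mu^m\to0$ in $L^2(Q_T)$. We may assume that $\bJ^m\rightharpoonup\bJ$ and $Y^m\rightharpoonup\hat Y$ in $L^2(Q_T)$. Items (1)--(3) of Def.~\ref{def.weak} follow, with this $\bJ$.

\medskip
\paragraph{\bf Identification of the fluxes.}
Let $\pi=\phi_i\phi_j$, and let $\chi$ be a smooth function vanishing near $0$. Then
$$\nabla\big(\chi(\pi^m)(\mu_i^m-\mu_j^m)\big)=\frac{\chi(\pi^m)}{\sqrt{\pi^m}}Y_{ij}^m+\chi'(\pi^m)(\mu_i^m-\mu_j^m)\nabla\pi^m .$$
The cutoff keeps the logarithms bounded, and $\Delta\phi^m\rightharpoonup\Delta\phi$ in $L^3(Q_T)$. So the identity passes to the limit in the sense of distributions. Take countably many $\chi$, equal to $1$ on $[1/k,1]$. For a.e.\ $t$ we find that $\mu_i-\mu_j\in H^1_{\rm loc}(\Omega_{ij}(t))$ and that $\hat Y_{ij}=Y_{ij}$ on $\Omega_{ij}(t)$.

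Since the rows of $\gamma$ sum to zero,
$$\bJ_l^m=-\sum_{i,j}\gamma_{li}(u^m)\sqrt{\phi_j^m/\phi_i^m}\;Y_{ij}^m .$$
By (A5), the coefficient extends continuously to $\sK$ and vanishes where $y_iy_j=0$. The limit is therefore $\bJ_l=-\sum_i\gamma_{li}(u)\Xi_i$.

Next, for bounded $\xi$,
$$\gamma(u^m)\nabla\mu^m:\nabla\mu^m\ge-2\sum_i\bJ_i^m\cdot\xi_i-\gamma(u^m)\xi:\xi .$$
We choose $\xi=\Xi1_{\{|\Xi|\le M\}}$, integrate, and let $m\to\infty$ and then $M\to\infty$. This gives $\int_s^td\le\liminf\int_s^td_m$ for all $s<t$. In particular, $u(t)$ is admissible for a.e.\ $t$.

\medskip
\paragraph{\bf Energy inequalities.}
Along a further subsequence, $(\vel^m,u^m)(s)\to(\vel,u)(s)$ in $L^2\times H^1$ for $s=0$ and for a.e.\ $s>0$. At every $t$, the convergence is weak. Summing \eqref{E1} and using lower semicontinuity yields \eqref{en}. The integrand on the right of \eqref{E2} converges weakly in $L^1(Q_T)$, since $\frac13+\frac3{10}+\frac16<1$. Hence
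$$G(t)+\int_s^td\le G(s)+\int_s^t\!\!\io\Big(\sum_i\beta_i\Delta\phi_i\,\vel\cdot\nabla\phi_i-\gamma_vw\,\pa_\Phi h(u)\Big).$$
We have $\pa_t\phi\in L^2(0,T;(H^1)')$, $\pa_t\Phi\in L^{5/3}(Q_T)$, and $u\in L^\infty(0,T;H^1(\Omega;\sK))$. Mollification in time therefore justifies the chain rule
$$\io h(u)\,\Big|_s^t=\int_s^t\!\!\io\Big(\sum_i\bJ_i\cdot\nabla\pa_ih(u)-\gamma_vw\,\pa_\Phi h(u)\Big),$$
in which the convective terms cancel. Subtraction gives \eqref{en0}. The stated regularity follows from \eqref{W23} and \eqref{basic}. This proves Thm.~\ref{thm.ex}.\qed

\subsection{Separation from the pure phases}
From now on, $(\vel,u)$ is an arbitrary weak solution, and $\delta$ is the constant in \eqref{delta}.

\begin{theo}[Eventual separation]\label{thm.sep}
Assume {\rm(A1)--(A4)}. For every weak solution there is $T_0<\infty$ such that
$$\phi_i\ge\delta\quad\text{on }\overline\Omega\times[T_0,\infty)\ \text{ for all }i,\qquad\sup_{t\ge T_0}\|\phi(t)\|_{W^{1,4}}\le C .$$
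Moreover, $\inf_{u_*\in\sE}\|u(t)-u_*\|_\infty\to0$ as $t\to\infty$.
\end{theo}

By \eqref{nondeg}, it follows that $\nabla P\mu\in L^2(\Omega\times(T_0,\infty))$. So after $T_0$, \eqref{eq.phi} holds in the usual nondegenerate sense.

Let $\cG$ be the set of times $s>0$ such that $u(s)\in\sA$ and \eqref{en}, \eqref{en0} hold with initial time $s$. It has full measure. We write $\lambda=1+d$. The first lemma controls the vapor fraction, on which the mobility depends.

\begin{lemma}\label{lem.vap}
For $u_*\in\sE$, $0<\tau\le1$, $s\ge0$, and $t\in[s,s+\tau]$,
$$\|\Phi(t)-\Phi_*\|_\infty\le\|\Phi(s)-\Phi_*\|_\infty+C\tau^{1/10}\big\||\vel|+|u-u_*|\big\|_{L^{10/3}(\Omega\times(s,s+\tau))}.$$
\end{lemma}

\begin{proof}
Let $Q=\Omega\times(s,s+\tau)$. The difference $\Psi=\Phi-\Phi_*$ solves
$$\pa_t\Psi+\vel\cdot\nabla\Psi-\beta_v\gamma_v(\phi)\Delta\Psi=f:=-\vel\cdot\nabla\Phi_*-\gamma_v(\phi)\big(\pa_\Phi h(u)-\pa_\Phi h(u_*)\big).$$
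By \eqref{delta}, $|f|\le C(|\vel|+|u-u_*|)$. We test with $z=(\Psi-k)_+$, where $k\ge k_0=\|\Psi(s)\|_\infty$. The convective term vanishes. Since $\|z\|_3^2\le C\|z\|_2\|z\|_{H^1}$, for every $\eps>0$,
$$\io z\,|\nabla\gamma_v(\phi)||\nabla z|\le C\|\nabla\phi\|_6\|z\|_3\|\nabla z\|_2\le\eps\|\nabla z\|_2^2+C_\eps\big(1+\|\nabla\phi\|_6^4\big)\|z\|_2^2 .$$
By \eqref{W23} and \eqref{basic}, $\int_s^{s+1}\|\nabla\phi\|_6^4\le C$. Let $A_k=\{\Psi>k\}\cap Q$. Gronwall's lemma gives
$$\|z\|_{L^{10/3}(Q)}^2\le C\int_Q|f|z\le C\|f\|_{L^{10/3}(Q)}\|z\|_{L^{10/3}(Q)}|A_k|^{2/5}.$$
Thus, for $k'>k\ge k_0$,
$$|A_{k'}|\le\Big(\frac{C\|f\|_{L^{10/3}(Q)}}{k'-k}\Big)^{10/3}|A_k|^{4/3}.$$
Stampacchia's iteration \cite[Ch.~II, Lemma~B.1]{KS} yields $\Psi\le k_0+C\|f\|_{L^{10/3}(Q)}|Q|^{1/10}$ a.e.\ in $Q$. The same holds for $-\Psi$, and weak continuity extends the bound to every $t$.
\end{proof}

The second lemma compares the solution with an earlier separated value. What matters in (ii) is that the factor in front of $d(s)$ is close to one.

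\begin{lemma}\label{lem.frozen}
There are constants $C_1,\eps_1>0$ such that the following holds for every $s\in\cG$ with $\phi_i(s)\ge\delta$ for all $i$.
\begin{enumerate}
\item[(i)] For $t\in\cG$ with $t>s$,
$$\|\phi(t)-\phi(s)\|_{W^{1,4}}^8\le C_1(t-s)\,\lambda(s)\big(\lambda(s)+\lambda(t)\big).$$
\item[(ii)] If $T>s$, $\lambda(s)^2(T-s)\le\eps_1$, and $\|\Phi(t)-\Phi(s)\|_\infty\le\eps_1$ for all $t\in[s,T]$, then
$$\frac1{T-s}\int_s^Td\le\frac{11}{10}\,d(s)+C_1 .$$
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\xi=\nabla P\mu(s)$ and $\bar\mu=P\mu(s)-P\pa_\phi h(u(s))$. By \eqref{nondeg}, $\bar\mu\in H^1$ and $\|\xi\|_2^2\le Cd(s)$. Convexity, conservation of mass, and Poincar\'e's inequality give
$$c\|\phi(t)-\phi(s)\|_{H^1}^2\le F_0(t)-F_0(s)-\io\bar\mu\cdot(\phi(t)-\phi(s)).$$
We insert \eqref{en0}, and \eqref{weak.phi} with $\zeta=\bar\mu_i$. By \eqref{W23} and \eqref{basic}, at a.e.\ time $r$,
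$$\io|\Delta\phi||\nabla\phi||\vel|\le\|\Delta\phi\|_3\|\nabla\phi\|_6\|\vel\|_2\le C\lambda(r)^{1/2}.$$
The terms containing $h$ are at most $C\|\bJ(r)\|_2\le C\lambda(r)^{1/2}$. The term $\sum_i\io\phi_i\vel\cdot\nabla\bar\mu_i$ is at most $C\lambda(s)^{1/2}$. The remaining term is $\sum_i\io\bJ_i(r)\cdot\xi_i$. By the Cauchy--Schwarz inequality, its modulus is at most $\sqrt{d(r)e(r)}$, where
$$e(r)=\io\gamma(u(r))\,\xi:\xi\le A\,d(s)$$
with a constant $A\ge1$. Altogether, for all $t>s$,
\begin{equation}\label{rel}
c\|\phi(t)-\phi(s)\|_{H^1}^2+\int_s^td\le\int_s^t\Big(C\lambda(r)^{1/2}+C\lambda(s)^{1/2}+\sqrt{d(r)e(r)}\Big)\,{\rm d}r .
\end{equation}
Young's inequality yields $\|\phi(t)-\phi(s)\|_{H^1}^2\le C\lambda(s)(t-s)$. Now (i) follows from \eqref{W23} and $\|f\|_{W^{1,4}}^8\le C\|f\|_{H^1}^2\|f\|_{W^{1,6}}^6$.

For (ii), let $r\in\cG\cap(s,T)$. If $d(r)>4Ad(s)$, then $\sqrt{d(r)e(r)}\le\frac12d(r)$. Otherwise, (i) gives $\|\phi(r)-\phi(s)\|_\infty\le C\eps_1^{1/8}$. The matrix $\gamma$ is uniformly continuous, and $\gamma(u(s))\ge c_\gamma\delta^2$ on $\mathbb H$. For small $\eps_1$ we thus have $e(r)\le\frac{41}{40}d(s)$. In both cases,
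$$\sqrt{d(r)e(r)}\le\frac12\,d(r)+\frac{41}{80}\,d(s).$$
We use this in \eqref{rel} with $t=T$, together with $C\lambda^{1/2}\le\frac1{80}d+C'$. The result is
$$\frac{39}{80}\int_s^Td\le\Big(\frac{42}{80}\,d(s)+2C'\Big)(T-s),$$
and $\frac{42}{39}<\frac{11}{10}$.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm.sep}]
Let $\eps\in(0,\delta]$ and $\tau\in(0,1]$ be small; no constant below depends on them. By Prop.~\ref{prop.comp}, there is $\eps'\in(0,1]$ such that every state in $\sA$ with $\hat d\le\eps'$ lies within $\eps$ of $\sE$ in $L^\infty$. Since $\int_0^\infty\hat d<\infty$, for \emph{every} sufficiently large $T$ we find $s_0\in\cG\cap(T-\tau,T)$ and $u_*\in\sE$ with
$$d(s_0)\le1,\qquad\|u(s_0)-u_*\|_\infty\le\eps .$$
In particular, $\phi_i(s_0)\ge2\delta$. Lemma~\ref{lem.vap} and \eqref{basic} give, for small $\eps$ and $\tau$,
\begin{equation}\label{Phi.close}
\|\Phi(t)-\Phi_*\|_\infty\le\eps+C\tau^{1/10}\le\eps_1/2\qquad\text{for }t\in[s_0,T].
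\end{equation}

Given $s_k$, let $I_k=\cG\cap[\frac{s_k+T}2,T)$, and choose $s_{k+1}\in I_k$ with $d(s_{k+1})\le\inf_{I_k}d+1$. Then $T-s_k\le2^{-k}\tau$. For all $k\ge0$, we have $d\ge d(s_k)-1$ a.e.\ in $(s_k,T)$, and $d\ge d(s_{k+1})-1$ a.e.\ in the second half of this interval. Therefore
\begin{equation}\label{mean}
\frac{d(s_k)+d(s_{k+1})}2-1\le\frac1{T-s_k}\int_{s_k}^Td .
\end{equation}

Let $K=10(C_1+1)$. We claim that, for small $\tau$ and all $k\ge0$,
\begin{equation}\label{ind}
\min_i\phi_i(s_k)\ge\delta,\qquad d(s_k)+K\le(1+K)(6/5)^k .
\end{equation}
This holds for $k=0$. Suppose it holds up to $k$. Then
$$\lambda(s_k)^2(T-s_k)\le(1+K)^2(18/25)^k\tau\le\eps_1 .$$
By \eqref{Phi.close}, Lemma~\ref{lem.frozen}(ii) applies with $s=s_k$. With \eqref{mean} it gives $d(s_{k+1})\le\frac65d(s_k)+2C_1+2$. Equivalently, $d(s_{k+1})+K\le\frac65(d(s_k)+K)$, which is the second claim for $k+1$. Next, Lemma~\ref{lem.frozen}(i) gives
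\begin{equation}\label{sum}
\|\phi(s_{k+1})-\phi(s_0)\|_{W^{1,4}}\le C\sum_{l=0}^k\big((18/25)^l\tau\big)^{1/8}\le C\tau^{1/8}.
\end{equation}
For small $\tau$, this implies $\|\phi(s_{k+1})-\phi(s_0)\|_\infty\le\delta$, so $\phi_i(s_{k+1})\ge\delta$. This proves \eqref{ind}.

By weak continuity, $\phi(s_k)\rightharpoonup\phi(T)$. Thus $\phi_i(T)\ge\delta$, and \eqref{sum} holds with $\phi(T)$ in place of $\phi(s_{k+1})$. By \eqref{W23} at $s_0$, we get $\|\phi(T)\|_{W^{1,4}}\le C$. Finally, \eqref{Phi.close} and \eqref{sum} give $\|u(T)-u_*\|_\infty\le C(\eps+\tau^{1/10})$. As $\eps$ and $\tau$ may be taken arbitrarily small, the proof is complete.
\end{proof}

\subsection{Convergence to equilibrium}
We add two assumptions.
\begin{enumerate}
\item[(A6)] On $\sK$, $h$ coincides with a function that is real analytic near $\sK$.
\item[(A7)] $\Omega$ has no axis of rotational symmetry.
\end{enumerate}
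The energy \eqref{h.PTZ} satisfies (A6) if $\omega$ is a polynomial on $[0,1]$, such as $10z^3-15z^4+6z^5$. Under (A7), no nonzero rigid motion is tangent to $\pa\Omega$, so Korn's inequality $\|\vel\|_{H^1}\le C\|D\vel\|_2$ holds on $H^1_\sigma$. In an axisymmetric domain, the rigid rotation of a homogeneous equilibrium is a solution whose velocity does not decay. So (A7) cannot be dropped from the next theorem.

\begin{theo}[Convergence to a single equilibrium]\label{thm.conv}
Assume {\rm(A1)--(A4)}, {\rm(A6)}, and {\rm(A7)}. For every weak solution there are $u_\infty\in\sE$ and constants $\kappa,M>0$ such that
$$\|\vel(t)\|_2+\|u(t)-u_\infty\|_{H^1}+\|u(t)-u_\infty\|_\infty\le M(1+t)^{-\kappa}\qquad\text{for all }t\ge0.$$
\end{theo}

We use the following form of the {\L}ojasiewicz--Simon inequality \cite[Thm.~2]{FM}. Let $X$ be a Banach space, continuously and densely embedded in a Hilbert space $\tilde X$. Let $\mathscr F$ be a $C^2$ function near $0\in X$ whose gradient $\mathscr M$ is real analytic with values in $\tilde X$. Suppose that $\mathscr M(0)=0$ and that $\mathscr M'(0):X\to\tilde X$ is Fredholm of index zero. Then, for some $\vartheta\in[\frac12,1)$, we have $|\mathscr F(x)-\mathscr F(0)|^\vartheta\le C\|\mathscr M(x)\|_{\tilde X}$ near $0$.

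\begin{lemma}\label{lem.LS}
Assume {\rm(A6)}, and let $e\in\R$. There are $\theta\in(0,\frac12)$ and $\eps_2,C_2>0$ such that
$$|F(u)-e|^{2(1-\theta)}\le C_2\,\hat d(u)\qquad\text{for all }u\in\sA\text{ with }|F(u)-e|\le\eps_2 .$$
\end{lemma}

\begin{proof}
Otherwise, there are $u^k\in\sA$ with $|F(u^k)-e|\le1/k$ and
\begin{equation}\label{LS.1}
k\,\hat d(u^k)<|F(u^k)-e|^{2(1-1/k)}.
\end{equation}
By Prop.~\ref{prop.comp}, we may assume that $u^k\to u_*\in\sE$ in $H^2$. Then $F(u_*)=e$.

We replace $h$ by its analytic extension; this changes neither $F$, $P\mu$, nor $w$ on $\sA$. Let $\tilde X$ be the space of $(\zeta,\psi)\in L^2(\Omega;\mathbb H\times\R)$ with $\io\zeta=0$. Let $X=\tilde X\cap H^2_\nu$ and $\mathscr F(x)=F(u_*+x)$. The gradient is $\mathscr M=(P\mu-|\Omega|^{-1}\io P\mu,\,w)$. It is analytic near $0$, because $X\subset C(\overline\Omega)$ and $\phi_{*,i}\ge3\delta$. Its derivative at $0$ is a compact perturbation of the isomorphism $(-PB\Delta,\,1-\beta_v\Delta):X\to\tilde X$.

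The inequality quoted above, Poincar\'e's inequality, and \eqref{nondeg} now give $|F(u^k)-e|^{2\vartheta}\le C\hat d(u^k)$ for large $k$. This contradicts \eqref{LS.1}.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm.conv}]
In this proof, constants may depend on the solution. By \eqref{en}, $E$ decreases along $\cG$ to a limit $E_\infty$, and
$$y(s):=\int_s^\infty\cD\le E(s)-E_\infty\qquad\text{for }s\in\cG .$$
Apply Lemma~\ref{lem.LS} with $e=E_\infty$. By (A7), the kinetic energy is at most $C\cD$. Hence, if $s$ is large and $\cD(s)$ is below a fixed small threshold, then $|F(s)-E_\infty|\le\eps_2$, and
\begin{equation}\label{LS.2}
(E(s)-E_\infty)^{2(1-\theta)}\le C\cD(s).
\end{equation}
If $\cD(s)$ is above that threshold, \eqref{LS.2} holds because $E$ is bounded. Thus $y^{2(1-\theta)}\le-Cy'$ for a.e.\ large time. It follows that $y(t)\le Ct^{-1/(1-2\theta)}$. Where $y>0$, we also have $\cD^{1/2}\le-Cy'y^{\theta-1}$. Therefore $\int_t^\infty\cD^{1/2}\le Cy(t)^\theta$ for large $t$.

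By \eqref{weak.phi}, \eqref{eq.Phi}, \eqref{basic}, and Korn's inequality,
$$\|\pa_t\phi\|_{(H^1)'}+\|\pa_t\Phi\|_1\le C\cD^{1/2}.$$
So $u(t)$ converges to some $u_\infty$ in $(H^1)'\times L^1$ at an algebraic rate. By interpolation, the same is true in $L^2$. Applying Prop.~\ref{prop.comp} along times with $\cD\to0$, we find $u_\infty\in\sE$ and $F(u_\infty)=E_\infty$.

For large $t$, choose $s\in\cG\cap(t-1,t)$ with $\cD(s)\le y(t-1)$. Then $E(t)-E_\infty\le E(s)-E_\infty$, and the right-hand side decays algebraically by \eqref{LS.2}. On the other hand, $u_\infty$ is a critical point of $F$ under the mass constraint, and the logarithmic part of $F$ is convex. Hence
$$c\big(\|\vel(t)\|_2^2+\|\nabla(u(t)-u_\infty)\|_2^2\big)\le E(t)-E_\infty+C\|u(t)-u_\infty\|_2^2 .$$
This gives the rate in $L^2\times H^1$.

For $\phi$, the uniform rate follows by interpolating between $L^2$ and the $W^{1,4}$ bound of Thm.~\ref{thm.sep}. For $\Phi$, we use Lemma~\ref{lem.vap} with $u_*=u_\infty$, $\tau=1$, and the time $s$ just chosen. Since $\Phi(s)$ is bounded in $H^2$, Agmon's inequality gives $\|\Phi(s)-\Phi_\infty\|_\infty\le C\|\Phi(s)-\Phi_\infty\|_{H^1}^{1/2}$. The $L^{10/3}$ norm in the lemma decays algebraically by the rates already proved and the decay of $y$.
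\end{proof}

\begin{rem}\label{rem.cases}
The momentum equation is not used in the proofs of Thms.~\ref{thm.sep} and~\ref{thm.conv}, and one may take $V_m=\{0\}$ in the proof of Thm.~\ref{thm.ex}. So all three theorems hold, without (A7), for the system in which $\vel=0$ and \eqref{eq.v} is omitted. With $n=2$, $\phi=(\varphi,1-\varphi)$, and $\Phi=0$, this includes the equation
$$\pa_t\varphi=\Div\Big(\varphi(1-\varphi)\nabla\Big(\log\frac\varphi{1-\varphi}+\chi(1-2\varphi)-\Delta\varphi\Big)\Big),\qquad\chi\in\R,$$
of~\cite{EG}, with solutions understood as in Def.~\ref{def.weak}.

Since (A5) is not needed for large times, Thms.~\ref{thm.sep} and~\ref{thm.conv} also cover continuous nondegenerate mobilities. For the logarithmic potential, they upgrade the separation at good times and the $H^1$ convergence of~\cite{GP} to separation at all large times and uniform convergence.

We make no claim about uniqueness, or about the set $\{\phi_i=0\}$ before time $T_0$.
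\end{rem}

\appendix

\section{Proof of Prop.~\ref{prop.app}}\label{app.A}

Let $Z$ be the finite-dimensional space of pairs $(\vel,\mu)\in V_m\times W_m^n$ with $\mu=P\mu$.

\medskip\noindent
\emph{Step 1: Solution of \eqref{S1} for given $(\vel,\mu)\in Z$.}
Lemma~\ref{lem.ell}, with the bounded right-hand side $\mu-\pa_\phi h(u^-)+L\phi^-$, determines $\phi$. The second equation reads
$$-\beta_v\Delta\Phi+\gamma_v^{-1}\vel\cdot\nabla\Phi+a\Phi=f,\qquad a=L+\frac1{\tau\gamma_v},\quad f=a\Phi^--\pa_\Phi h(u^-).$$
By (A2), the map $z\mapsto Lz-\pa_\Phi h(\phi^-,z)$ is nondecreasing on $[0,1]$, with values in $[0,L]$. Thus $0\le f\le a$.

This Neumann problem obeys the weak maximum principle, by the argument of \cite[Thm.~8.1]{GT}. Indeed, suppose a solution with nonpositive right-hand side has maximum $M>0$. Testing with $z=(\Phi-k)_+$, $0<k<M$, gives
$$\|z\|_{H^1}^2\le C\|\vel\|_\infty\|z\|_{H^1}^2\,|\{k<\Phi<M\}|^{1/3},$$
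which is absurd as $k\uparrow M$. The Fredholm alternative therefore gives a unique $\Phi\in H^2_\nu$, and $0\le\Phi\le1$.

On bounded subsets of $Z$, $\phi$ is bounded in $W^{2,3}$ and $\Phi$ is bounded in $H^2$. By uniqueness and compactness, $u$ depends continuously on $(\vel,\mu)$ in $W^{1,4}$.

\medskip\noindent
\emph{Step 2: Solution of \eqref{S2} and \eqref{S3}.}
Let $R_1(\zeta)$ and $R_2(\bz)$ be the left-hand side minus the right-hand side of \eqref{S2} and \eqref{S3}, respectively. Note that $R_1(\zeta)=R_1(P\zeta)$. Define a continuous map $\mathcal R:Z\to Z'$ by
$$\langle\mathcal R(\vel,\mu),(\bz,\zeta)\rangle=R_2(\bz)+R_1\big(\zeta-\tfrac12(\vel\cdot\bz)\rhob\big).$$
Since $\vel\cdot\bz\in W_m$, the zeros of $\mathcal R$ solve \eqref{S2} and \eqref{S3}.

The field $\sum_i\ell_i(\phi_i)\nabla\phi_i$ is a gradient. Hence \eqref{S1} and an integration by parts give
$$\io\big(\mathbb T:\nabla\vel+\bm r\cdot\vel\big)=\io\Big(\sum_i\mu_i\nabla\phi_i+w\nabla\Phi\Big)\cdot\vel .$$
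We use this identity, the second equation in \eqref{S1} multiplied by $w$, and
$$(\rho\vel-\rho^-\vel^-)\cdot\vel-\tfrac12(\rho-\rho^-)|\vel|^2\ge\tfrac12\rho|\vel|^2-\tfrac12\rho^-|\vel^-|^2 .$$
All transport terms cancel, and we obtain
\begin{align*}
\langle\mathcal R(\vel,\mu),(\vel,\mu)\rangle\ge{}&\frac1\tau\io\Big(\tfrac12\rho|\vel|^2-\tfrac12\rho^-|\vel^-|^2+\mu\cdot(\phi-\phi^-)+w(\Phi-\Phi^-)\Big)\\
&+d_m+\io\big(2\eta|D\vel|^2+\gamma_vw^2+\tau|\mu|^2\big).
\end{align*}
By Taylor's formula,
\begin{equation}\label{taylor}
g\cdot(\phi-\phi^-)+g_v(\Phi-\Phi^-)\ge h(u)-h(u^-).
\end{equation}
By \eqref{taylor} and convexity, the first integral is at least $E(\vel,u)-E(\vel^-,u^-)$. Since $F$ is bounded below, the pairing is positive for large $(\vel,\mu)$. Brouwer's theorem yields a zero of $\mathcal R$, and this zero satisfies \eqref{E1}.

Finally, $R_1(\mu)=0$ and the convexity of $F_0$ give
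$$F_0(\phi)-F_0(\phi^-)+\io g\cdot(\phi-\phi^-)+\tau d_m\le\tau\sum_i\io(\beta_i\Delta\phi_i-g_i)\,\vel\cdot\nabla\phi_i .$$
Inserting \eqref{taylor} and $\Phi-\Phi^-=-\tau(\vel\cdot\nabla\Phi+\gamma_vw)$, we obtain \eqref{E2}.\qed

\section{Auxiliary results}\label{app.B}

The first lemma is a version of the inequality of Lions and Villani~\cite{LV}.

\begin{lemma}\label{lem.sqrt}
If $0\le f\in W^{2,3}_\nu$, then $\sqrt f\in W^{1,6}$ and $\|\nabla\sqrt f\|_6^2\le C\|\Delta f\|_3$.
\end{lemma}

\begin{proof}
Let $I_\eps=\io(f+\eps)^{-3}|\nabla f|^6$. Integration by parts and H\"older's inequality give
$$I_\eps=\frac12\io(f+\eps)^{-2}\Div\big(|\nabla f|^4\nabla f\big)\le CI_\eps^{2/3}\|D^2f\|_3 .$$
Hence $I_\eps\le C\|\Delta f\|_3^3$, and we let $\eps\to0$.
\end{proof}

\begin{lemma}\label{lem.ell}
For $g\in L^\infty(\Omega;\R^n)$, there is exactly one $\phi\in H^2_\nu(\Omega;\sS)$ with a.e.\ positive components such that
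$$P\big(\ell(\phi)+L\phi-B\Delta\phi\big)=Pg .$$
It satisfies $\phi_i\ge c$ and $\|\phi\|_{W^{2,3}}\le C$, with $c,C>0$ depending only on a bound for $\|g\|_\infty$.
\end{lemma}

\begin{proof}
Uniqueness follows by multiplying the difference of two equations by the difference of the solutions.

For $0<\eps<1/n$, let $\kappa_i(y)=\ell_i(y)+Ly$ for $y\ge\eps$, and extend it to a $C^1$ function that is affine for $y\le\eps$. It is Lipschitz, with $\kappa_i'\ge L$. Minimizing the associated strictly convex functional over $\{\phi\in H^1:\sum_i\phi_i=1\}$ gives a weak solution of the equation with $\kappa_i$ in place of $\ell_i+L\,{\rm id}$. Since $PB$ is invertible on $\mathbb H$, this solution lies in $H^2_\nu$. Writing $\kappa_i=\kappa_i(\phi_i)$, we have
$$q_{ik}=\kappa_i-\kappa_k-(g_i-g_k).$$

Let $\theta_i=\min\{\kappa_i+M,0\}$. This is a nondecreasing Lipschitz function of $\phi_i$, so $\sum_i\io\theta_i\Delta\phi_i\le0$. At each point, some index $j$ has $\phi_j\ge1/n$. Then $\kappa_j\ge-M_0$, with $M_0$ independent of $\eps$. For $M>M_0$ we get $\theta_j=0$ and
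$$(\theta_i-\theta_j)(\kappa_i-\kappa_j)\ge(M-M_0)|\theta_i| .$$
All products $(\theta_i-\theta_k)(\kappa_i-\kappa_k)$ are nonnegative. Hence \eqref{cov} yields
$$\sum_i\theta_i\Delta\phi_i\ge\big(c(M-M_0)-C\|g\|_\infty\big)\sum_i|\theta_i| .$$
For $M$ large, independently of $\eps$, we conclude that $\theta=0$, that is, $\kappa_i(\phi_i)\ge-M$. Now choose $\eps$ so small that $\kappa_i(\eps)<-M$ for all $i$. Then $\phi_i>\eps$, so $\phi$ takes values in $\sS$ and solves the original equation. Finally, $\Delta\phi$ is bounded by \eqref{cov}, which gives the $W^{2,3}$ estimate.
\end{proof}

\end{document}
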